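\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title[Signs and prime factors of the iterates of $\tau$]
{On the signs and the prime factors of the iterates of the Ramanujan $\tau$--function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the signs of $\tau(\tau(n))$ satisfy the analogue of the logarithmically averaged Chowla conjecture for correlations of every order. We also show that, for almost all $n$, the $k$th iterate of $\tau$ at $n$ is divisible by $\gg_k(\log\log n)^{k+1}$ primes, and by a prime exceeding $n^{\delta(n)}$ for any given $\delta(n)\to0$. Finally, we find the density of the zeros of $\tau(\tau(n))$, which answers a question of Luca, Mabaso and St\u anic\u a.
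\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's function $\tau$ is defined by the identity
$$
\sum_{n\ge 1}\tau(n)q^n=q\prod_{m\ge 1}(1-q^m)^{24}.
$$
It is multiplicative. By Deligne's bound, every prime $p$ has an angle $\theta_p\in(0,\pi)$ with $\tau(p)=2p^{11/2}\cos\theta_p$, and the Hecke recurrence gives
\begin{equation}
\label{eq:sine}
\tau(p^a)=p^{11a/2}\,\frac{\sin((a+1)\theta_p)}{\sin\theta_p}\qquad(a\ge0).
\end{equation}
In particular, $|\tau(n)|\le n^7$. Let $\cL$ be the set of primes $p$ with $\tau(p)=0$. Lehmer's conjecture says that $\cL$ is empty, and Lehmer \cite{Le} checked that it has no element below $10^6$. For $p\notin\cL$ the number $\theta_p/\pi$ is irrational (see the proof of Lemma 1 in \cite{LMS}). So, writing $\nu_p(n)$ for the exponent of $p$ in $n$, we have
\begin{equation}
\label{eq:zero}
\tau(n)=0\quad\Longleftrightarrow\quad \nu_p(n)\ \text{is odd for some}\ p\in\cL.
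\end{equation}

Luca, Mabaso and St\u anic\u a \cite{LMS} set $\tau(-n):=\tau(n)$ and $\tau(0):=0$, and began the study of the iterates $\tau^{(k)}$. They conjectured that every $n>1$ has an infinite orbit. Under Lehmer's conjecture, they showed that $\tau^{(k)}(n)$ has a prime factor at least $3^{k-1}+2$ when $n$ is even. Here we ask how the iterates behave at a typical integer.

We begin with their zeros. The paper \cite{LMS} closes with the prediction that if Lehmer's conjecture fails, then $\tau^{(2)}(n)=0$ for almost all $n$. The density can be found exactly.

\begin{proposition}
\label{prop:zeros}
The set of $n\ge1$ with $\tau^{(2)}(n)\ne0$ has asymptotic density
$$
\prod_{p\in\cL}\frac{p}{2(p+1)}.
$$
\end{proposition}

Thus $\tau^{(2)}$ vanishes almost everywhere if and only if $\cL$ is infinite, a case which the conjecture of Atkin and Serre \cite{Se76} rules out.

Our main result says that the signs of the second iterate behave like independent tosses of a fair coin. We put $\sgn 0:=0$.

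\begin{theorem}
\label{thm:signs}
Let $s\ge1$, let $0\le h_1<\cdots<h_s$ be integers, and put
$$
\Gamma(X):=\frac1X\sum_{n\le X}\ \prod_{i=1}^s\sgn\tau^{(2)}(n+h_i).
$$
Then $\int_1^x|\Gamma(X)|\,dX/X=o(\log x)$ as $x\to\infty$. In particular,
$$
\sum_{n\le x}\frac{\sgn\tau^{(2)}(n+h_1)\cdots\sgn\tau^{(2)}(n+h_s)}{n}=o(\log x).
$$
If Lehmer's conjecture holds, then each of the $2^s$ possible patterns of signs of
$$
\tau^{(2)}(n+1),\ \tau^{(2)}(n+2),\ \ldots,\ \tau^{(2)}(n+s)
$$
occurs on a set of $n$ of logarithmic density $2^{-s}$.
\end{theorem}

For multiplicative functions, such as the Liouville function or $\sgn\tau(n)$, statements of this shape are the logarithmic forms of the conjectures of Chowla and Elliott; see Tao \cite{Tao} and Tao and Ter\"av\"ainen \cite{TT}. Those conjectures do not cover $\sgn\tau^{(2)}(n)$. The values of $\tau$ at coprime arguments have common factors, so multiplicativity is lost at the second step. We know of no earlier result on the distribution of these signs, even for $s=1$.

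The proof makes use of this loss of multiplicativity. As in \cite{Tao}, we multiply $n+h_1,\ldots,n+h_s$ by a prime $p$. In our setting this introduces extra signs, and for suitable $p$ we show that they are random. A large correlation would then give an unusually good approximate solution to a system of parity equations with random right-hand sides and many more equations than unknowns. The standard counting argument for such systems shows that there is no such solution.

We turn to prime factors. Let $P(m)$ be the largest prime factor of $m$. Bilu, Gun and Naik \cite{BGN} proved that $P(\tau(p))>(\log p)^{1/8}$ for almost all primes $p$. Assuming zero-free half-planes for Dedekind zeta functions, Murty and Murty \cite{MM} showed that a nonzero $\tau(n)$ normally has about $\frac12(\log\log n)^2$ prime factors. Large prime factors were obtained under the generalized Riemann hypothesis in \cite{MMS} and \cite{BGN}. The next theorem treats all the iterates at once. Since $0$ is divisible by every prime, its statement does not need Lehmer's conjecture.

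\begin{theorem}
\label{thm:primes}
Let $x\ge16$ and $U\ge1$. All but $O(xe^{-U/4})$ of the integers $n\le x$ have the following property. For every $k\ge0$ with $4\cdot20^kU\le\log\log x$, the number $\tau^{(k)}(n)$ is divisible by at least $(U/4)^{k+1}$ distinct primes larger than $x^{\exp(-2\cdot20^kU)}$. The implied constant is absolute.
\end{theorem}

Fix $k$ and assume Lehmer's conjecture. Keeping $U$ fixed, we see that
$$
P(\tau^{(k)}(n))>n^{\delta}
$$
outside a set of upper density $O(\delta^{1/(8\cdot20^k)})$, whereas the bound of \cite{LMS} does not grow with $n$. Taking $U$ as large as allowed, we see that $\tau^{(k)}(n)$ has $\gg_k(\log\log n)^{k+1}$ distinct prime factors for almost all $n$. This is the true order for the iterates of Euler's function \cite{BKW}. As in \cite{EGPS} and \cite{BKW}, we follow chains of primes. The new difficulty is that we have no control over the exponent $a$ of a prime $r$ in an iterate, and $\tau(r)$ need not divide $\tau(r^a)$.

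Both theorems use the quasi-Riemann hypothesis for number fields, which is proved in preprints of 2026. Following OpenAI's work \cite{OAI} on Dirichlet $L$-functions, Cureton and Thorner \cite{CT} found a zero-free half-plane common to all Dedekind zeta functions. We quote it in a form which follows from the Main Theorem of Liu \cite{Liu}:
\begin{equation}
\label{eq:QRH}
\text{no Dedekind zeta function has a zero with real part larger than $7/8$.}
\end{equation}
Any constant smaller than $1$ would serve in place of $7/8$. We do not settle Lehmer's conjecture or the conjecture that all orbits are infinite.

\section{Proofs}

\subsection{Preliminaries}

From now on the letters $p,q,r,\ell$ denote primes. For each $m\ge1$, Deligne \cite{De} constructed a representation
$$
\rho_m:\operatorname{Gal}(\overline{\QQ}/\QQ)\longrightarrow{\rm GL}_2(\ZZ/m\ZZ),
$$
unramified at every $p\nmid m$, such that $\rho_m(\Frob_p)$ has trace $\tau(p)$ and determinant $p^{11}$. Let $G_m$ be its image. If $m$ and $m'$ are coprime, the fields cut out by $\rho_m$ and $\rho_{m'}$ meet in a field unramified at every prime, that is, in $\QQ$. Hence $G_{mm'}=G_m\times G_{m'}$, and conditions on Frobenius to coprime moduli are independent.

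For $\ell>691$, the group $G_{\ell^e}$ contains ${\rm SL}_2(\ZZ/\ell^e\ZZ)$ for all $e$, by Swinnerton-Dyer \cite{SD}. Since $11$ is odd, $G_\ell$ also contains a matrix of non-square determinant, so it maps onto ${\rm PGL}_2(\FF_\ell)$. Let $\delta(\ell)$ and $\delta^*(\ell)$ be the densities of the primes $p$ with $\ell\mid\tau(p)$ and $\ell\,\|\,\tau(p)$, respectively. Then
\begin{equation}
\label{eq:dens}
\delta(\ell)=\frac{\ell}{\ell^2-1},\qquad\delta^*(\ell)=\frac1{\ell+1}\qquad(\ell>691).
\end{equation}
Indeed, the matrices of trace zero correspond to the $\ell^2$ involutions of ${\rm PGL}_2(\FF_\ell)$. Further, if $\gamma\in G_{\ell^2}$ is not scalar modulo $\ell$ and $Y$ runs over the matrices of trace zero modulo $\ell$, then the trace of $\gamma(1+\ell Y)$ is equidistributed among the $\ell$ lifts of the trace of $\gamma$ modulo $\ell$. So $\delta^*(\ell)=(1-1/\ell)\delta(\ell)$. Since the identity matrix has trace $2$, we also have $\delta^*(2)>0$, and $\delta(\ell)<1$ for every odd $\ell$.

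The following lemma is the only place where \eqref{eq:QRH} is used. The deduction is standard; see also \cite{FSW}.

\begin{lemma}
\label{lem:cheb}
Let $C$ be a union of conjugacy classes of $G_m$ and let $2\le u<v$. Then, with an absolute implied constant,
$$
\sum_{\substack{u<p\le v,\ p\nmid m\\ \rho_m(\Frob_p)\in C}}\frac1p=\frac{|C|}{|G_m|}\log\left(\frac{\log v}{\log u}\right)+O(m^9u^{-1/10}).
$$
\end{lemma}

\begin{proof}
The field cut out by $\rho_m$ has degree $N\le m^4$. The absolute value $D$ of its discriminant satisfies $\log D\le N\log(mN)$, by \cite[Proposition 6]{Se81}. By \eqref{eq:QRH} and the functional equation, the nontrivial zeros of its zeta function have real part in $[1/8,7/8]$. There are $O(\log D+N\log(|T|+2))$ of them with imaginary part in $[T,T+1]$. So the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, truncated at height $t$, gives for a single class $C$
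$$
\sum_{\substack{p\le t,\ p\nmid m\\ \rho_m(\Frob_p)\in C}}\log p=\frac{|C|}{|G_m|}\,t+O\left(t^{7/8}(\log t)^2(\log D+N)\right).
$$
For a union of at most $N$ classes the error is $O(m^9t^{9/10})$. The lemma follows by partial summation.
\end{proof}

We need two sieve estimates. Let $\cS$ be a set of primes not exceeding $y$. In a space with a finite measure $\lambda$, suppose that to each $\ell\in\cS$ we attach an event $E_\ell$ and a number $\delta_\ell\in[0,1)$. Let $V>0$. For squarefree $m\ge1$ composed of primes from $\cS$, define $R_m$ by
$$
\lambda\Big(\bigcap_{\ell\mid m}E_\ell\Big)=V\prod_{\ell\mid m}\delta_\ell+R_m.
$$
Let $Z$ be the number of events $E_\ell$ which occur.

\begin{lemma}
\label{lem:sieve}
{\rm(i)} Suppose that $\prod_{\ell\in\cS,\,u\le\ell<v}(1-\delta_\ell)^{-1}\le K(\log v/\log u)^\kappa$ whenever $2\le u<v$. Then for $t\ge9\kappa+1$ we have, with absolute implied constants,
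$$
\lambda(Z=0)=\left(1+O(e^{9\kappa-t}K^{10})\right)V\prod_{\ell\in\cS}(1-\delta_\ell)+O\Big(\sum_{m\le y^t}|R_m|\Big).
$$

{\rm(ii)} Let $\mu:=\sum_{\ell\in\cS}\delta_\ell$ and let $h\ge4\mu$ be an even integer. Then
$$
\int2^{-Z}\,d\lambda\le2Ve^{-\mu/2}+\sum_{m\le y^h}|R_m|.
$$
\end{lemma}

\begin{proof}
Part (i) is the fundamental lemma of the sieve \cite[Lemma 6.8]{FI}. For (ii), Taylor's formula gives $2^{-Z}\le\sum_{i\le h}(-1/2)^i\binom Zi$, because $h$ is even. We integrate this inequality. The main term is $V\sum_{i\le h}(-1/2)^ie_i$, where $e_i\le\mu^i/i!$ is the $i$th elementary symmetric function of the $\delta_\ell$. The sum over all $i$ is $\prod(1-\delta_\ell/2)\le e^{-\mu/2}$, and the terms with $i>h$ have total size at most $\sum_{i>h}(e/8)^i\le e^{-h}\le e^{-\mu/2}$.
\end{proof}

We also use the Sato--Tate theorem \cite{BLGHT}, in the form that the primes $q$ with $\theta_q$ in a given open subinterval of $(0,\pi)$ have positive density.

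Finally, let $b_q$ be the additive function with $b_q(p^a):=\nu_q(\tau(p^a))$ if $\tau(p^a)\ne0$, and $b_q(p^a):=0$ otherwise. Thus $b_q(n)=\nu_q(\tau(n))$ whenever $\tau(n)\ne0$.

\subsection{Proof of Proposition \ref{prop:zeros}}

Let $\Lambda$ be a finite subset of $\cL$. For $B\subseteq\Lambda$, put $f_B(n):=\prod_{q\in B}(-1)^{b_q(n)}$ if $\tau(n)\ne0$, and $f_B(n):=0$ otherwise. Then $2^{-|\Lambda|}\sum_Bf_B$ is the indicator function of the set
\begin{equation}
\label{eq:set}
\{n:\ \tau(n)\ne0\ \text{and}\ b_q(n)\ \text{is even for all}\ q\in\Lambda\}.
\end{equation}
Each $f_B$ is multiplicative with values in $[-1,1]$. If $B$ is not empty, then by \eqref{eq:dens} and independence we have $f_B(p)=-1$ on a set of primes of positive density. So $\sum_p(1-f_B(p))/p$ diverges, and $f_B$ has mean value zero by Wirsing's theorem \cite{Wi}.

By \eqref{eq:zero}, the set \eqref{eq:set} contains every $n$ with $\tau^{(2)}(n)\ne0$. Its upper density is at most $2^{-|\Lambda|}$, which settles the case of infinite $\cL$. If $\cL$ is finite we take $\Lambda=\cL$. Then \eqref{eq:set} is exactly the set of $n$ with $\tau^{(2)}(n)\ne0$. By \eqref{eq:zero} again, $f_\emptyset$ has mean value
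$$
\prod_{p\in\cL}\left(1-\frac1p\right)\left(1+\frac1{p^2}+\frac1{p^4}+\cdots\right)=\prod_{p\in\cL}\frac p{p+1},
$$
and the proposition follows.
\qed

\subsection{Proof of Theorem \ref{thm:signs}}

We first find the primes by which we shall multiply. Let $0<\varepsilon<1/100$ and $w\ge691$ be fixed. For a large integer $P$, put
$$
z:=(\log P)^3,\qquad z':=\exp\left((\log P)^{1/4}\right),\qquad P_0:=\exp\left((\log P)^{1/2}\right).
$$
Let $\cP$ be the set of primes $p\in(P_0,P]$ for which we can write $|\tau(p)|=2q_0q_1M$, where
\begin{itemize}
\item[(a)] $q_0$ is a prime in $(w,z]$ with $\theta_{q_0}<\varepsilon$;
\item[(b)] $q_1$ is a prime in $(z,z']$ with $|\theta_{q_1}-\pi/2|<\varepsilon$;
\item[(c)] $M$ is a positive integer divisible neither by $q_1$ nor by any prime up to $z$.
\end{itemize}
For each $p\in\cP$ we fix one such $q_1$ and call it $q_1(p)$.

The prime $q_1$ will supply a random sign. The prime $q_0$ will have almost no effect on signs, but without it the sum in the next lemma would stay bounded.

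\begin{lemma}
\label{lem:mult}
The sum $A:=\sum_{p\in\cP}1/p$ tends to infinity with $P$.
\end{lemma}

\begin{proof}
Fix $q_0$ as in (a). Give weight $1/p$ to each prime $p\in(P_0,P]$ with $2\,\|\,\tau(p)$ and $q_0\,\|\,\tau(p)$. Let $\cS_1$ be the set of odd primes $\ell\le z$ other than $q_0$. For these, let $E_\ell$ be the event $\ell\mid\tau(p)$ and put $\delta_\ell:=\delta(\ell)$. Let $\cS_2$ be the set of primes $\ell$ as in (b). For these, let $E_\ell$ be the event $\ell\,\|\,\tau(p)$ and put $\delta_\ell:=\delta^*(\ell)$. By Lemma \ref{lem:cheb} we can take
$$
V=\frac{\delta^*(2)\log\log P}{2(q_0+1)},\qquad R_m\ll(4z^2m^2)^9P_0^{-1/10}.
$$
We apply Lemma \ref{lem:sieve}(i) with $\kappa=1$, $K=O(1)$, $y=z'$ and $y^t=P_0^{1/400}$. Then $t\to\infty$, and the remainders add up to $O(P_0^{-1/20})=o(1/z)$.

Sieving by $\cS_1$ leaves total weight
$$
(1+o(1))V\prod_{\ell\in\cS_1}(1-\delta(\ell))\gg\frac{\log\log P}{q_0\log z}\gg\frac1{q_0},
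$$
uniformly in $q_0$. Sieving by $\cS_1\cup\cS_2$ multiplies this main term by $\prod_{\ell\in\cS_2}(1-1/(\ell+1))$. This product is $o(1)$ by the Sato--Tate theorem, because $\log z'/\log z\to\infty$. The primes which survive the first sieve and not the second belong to $\cP$, and different $q_0$ give disjoint sets of primes. Hence $A\gg\sum1/q_0$, where $q_0$ runs over the primes in (a). This sum tends to infinity, again by the Sato--Tate theorem.
\end{proof}

Next we describe the exponents $b_q$ on a block of consecutive integers. Let $H\ge100$ be an integer, and let $\cQ$ be a finite set of primes larger than $691$, none of them in $\cL$. Both are fixed while $X\to\infty$. Put $y:=X^{1/H^2}$, and let $m_y$ be the largest divisor of $m$ with no prime factor above $y$. With $\TT:=\mathbb R/2\pi\ZZ$, we define
$$
\xi(m):=\big((b_q(m_y)+1)\theta_q\big)_{q\in\cQ}\in\TT^{\cQ}.
$$
Let $\Omega:=\prod_{p\le H}\ZZ/p\ZZ$, and let $\overline n$ be the image of $n$ in $\Omega$.

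Part (ii) below rests on the model of Kubilius \cite{Ku}. We include the proof because the dependence on $H$ matters. A truncation like the one in part (i) is used for multiplicative functions in \cite{KMT}.

\begin{lemma}
\label{lem:block}
The following hold with absolute implied constants.

{\rm(i)} For $q\in\cQ$, a fixed integer $c\ge1$ and all large $X$,
$$
\#\{m\le2X:\ c\mid m,\ b_q(m)\ne b_q(m_y)\}\ll\frac{X\log H}{cq}.
$$

{\rm(ii)} Let $\Phi:\Omega\times(\TT^{\cQ})^H\to[0,B]$ be continuous almost everywhere, and let $\EE\Phi$ be its mean for the uniform probability measure. Then
$$
\limsup_{X\to\infty}\frac1X\sum_{n\le X}\Phi\big(\overline n;\xi(n+1),\ldots,\xi(n+H)\big)\le\EE\Phi+O(B/H).
$$
\end{lemma}

\begin{proof}
(i) If $b_q(m)\ne b_q(m_y)$, then $m$ has a prime factor $r>y$ such that $q\mid\tau(r)$ or $r^2\mid m$. By Lemma \ref{lem:cheb}, the number of such multiples $m\le 2X$ of $c$ is at most
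$$
\frac{2X}{c}\Big(\sum_{\substack{y<r\le2X\\ q\mid\tau(r)}}\frac1r+\sum_{r>y}\frac1{r^2}\Big)=\frac{2X}c\big(2\delta(q)\log H+o(1)\big).
$$

(ii) The argument of $\Phi$ is determined by the array of exponents $(\nu_r(n+j))_{r\le y,\,1\le j\le H}$. We compare its law, for $n$ uniform in $[1,X]$, with the law of the same array for a Haar-random element $N$ of $\prod_r\ZZ_r$.

For an array $(e_{r,j})$, put $d:=\prod_{r,j}r^{e_{r,j}}$. In the Haar model, $\log d$ has mean
$$
H\sum_{r\le y}\frac{\log r}{r-1}\ll\frac{\log X}H.
$$
So $d\le X^{1/10}$ with probability $1-O(1/H)$. Fix an array with $d\le X^{1/10}$, and put $d':=d^2(2H)!$. An integer $n$ has this array if and only if it lies in one of certain classes modulo $d'$ and avoids the classes $-1,\ldots,-H$ modulo every prime $r\le y$ with $r\nmid d'$.

In each of these classes modulo $d'$ we apply Lemma \ref{lem:sieve}(i) with $V=X/d'$, $\delta_r=H/r$ and $t=H^2/10$. Since the sieving primes exceed $2H$, Mertens' theorem allows $\kappa=H$ and $K=e^{O(H)}$. The relative error is therefore $O(e^{O(H)-H^2/10})=O(1/H)$. Also $|R_m|\le\prod_{r\mid m}H$, so the remainders add up to at most $X^{1/10+o(1)}$, while the main term is at least $X^{4/5-o(1)}$. Hence, for large $X$, the array has probability $1+O(1/H)$ times its probability in the Haar model. It follows that the two laws are within $O(1/H)$ of each other in total variation.

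It remains to show that in the Haar model the argument of $\Phi$ becomes equidistributed as $y\to\infty$. We condition on the components of $N$ at the primes up to $2H$, which fixes $\overline N$, and use Weyl's criterion. Let $(k_{q,j})$ be integers with some $k_{q',j'}\ne0$. The mean of
$$
\exp\Big(i\sum_{q,j}k_{q,j}\theta_q\sum_{2H<r\le y}b_q\big(r^{\nu_r(N+j)}\big)\Big)
$$
is a product over $r$ of means of modulus at most $1$. Put $\zeta:=\exp(ik_{q',j'}\theta_{q'})$. Then $\zeta\ne1$, as $\theta_{q'}/\pi$ is irrational.

Suppose that $q'\,\|\,\tau(r)$ and that no other prime of $\cQ$ divides $\tau(r)$. The factor belonging to $r$ then equals $1$ with probability at least $1-H/r\ge1/2$, and equals $\zeta$ with probability at least $(r-1)/r^2\ge1/(2r)$. So its mean has modulus at most $1-(2-|1+\zeta|)/(2r)$. Such primes $r$ have positive density by \eqref{eq:dens}, and therefore the product tends to zero.
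\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{thm:signs}}}.
Put $F(n):=\sgn\tau^{(2)}(n)$. If $\cL$ is infinite, then $F$ vanishes on a set of density one by Proposition \ref{prop:zeros}, and the theorem follows. So we assume that $\cL$ is finite. Implied constants in this proof depend only on $h_1,\ldots,h_s$.

Fix $\varepsilon\in(0,1/100)$, and let $w$ exceed $\varepsilon^{-2}$ and all elements of $\cL$. Then fix $P$, large in terms of $\varepsilon$, $w$ and $h_s$. By Lemma \ref{lem:mult}, we may assume that $A\ge\varepsilon^{-2}$. Let $\cQ$ be the set of primes $q>z$ dividing $\tau(p)$ for some $p\in\cP$, and put
$$
H:=P^2,\qquad H':=H-h_sP\ge H/2.
$$
We let $X\to\infty$, and define $\xi(m)$ with these $H$ and $\cQ$.

\medskip

\noindent{\it Step 1: multiplication by a prime of $\cP$.}
Put $S(u):=1$ if $\sin u\ge0$, and $S(u):=-1$ otherwise. For $0<\theta<\pi$ and $u$ uniform in $\TT$,
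\begin{equation}
\label{eq:flip}
S(u)\ne S(u+\theta)\quad\text{with probability}\quad\theta/\pi.
\end{equation}
If $\tau(n)\ne0$, then $F(n)=\prod_q\sgn\tau(q^{b_q(n)})$. By \eqref{eq:sine}, the factor at a prime $q\notin\cL$ is $S((b_q(n)+1)\theta_q)$.

Let $p\in\cP$, let $p\nmid n$, and put $m:=pn$. Then $\tau(m)=\tau(p)\tau(n)$ and $b_q(m)=b_q(n)+b_q(p)$. Since $\tau(p)$ is nonzero and has no prime factor in $\cL$, the numbers $F(n)$ and $F(m)$ vanish together. In all cases,
\begin{equation}
\label{eq:exact}
F(n)=F(m)\prod_{q\mid\tau(p)}S\big((b_q(m)+1)\theta_q\big)\,S\big((b_q(m)+1-b_q(p))\theta_q\big).
\end{equation}
We treat the three kinds of primes $q\mid\tau(p)$ in turn.

The factor at $q=2$ does not depend on $p$, because $b_2(p)=1$. We absorb it into
$$
F^*(m):=F(m)\,S\big((b_2(m)+1)\theta_2\big)\,S\big(b_2(m)\theta_2\big)\in\{0,\pm1\}.
$$

The factor at $q=q_0$ is $S(u+\theta_{q_0})S(u)$, where $u=(b_{q_0}(n)+1)\theta_{q_0}$. We apply both parts of Lemma \ref{lem:block}, with $\{q_0\}$ and $\lceil1/\varepsilon\rceil$ in place of $\cQ$ and $H$, together with \eqref{eq:flip}. This shows that the factor equals $1$ outside a set of $n$ of upper density
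$$
\ll\theta_{q_0}+\varepsilon+\frac{\log(1/\varepsilon)}{q_0}\ll\varepsilon.
$$

The other primes $q\mid\tau(p)$ lie in $\cQ$, and there are $O(\log P)$ of them. By Lemma \ref{lem:block}(i), we have $b_q(m)=b_q(m_y)$ for all of them, except for
$$
\ll\frac{X(\log P)^2}{pz}\ll\frac{\varepsilon X}p
$$
of the multiples $m\le2X$ of $p$.

For $u=(u_q)\in\TT^{\cQ}$, define
$$
D_p(u):=\prod_{q\in\cQ,\ q\mid\tau(p)}S(u_q)\,S\big(u_q-b_q(p)\theta_q\big).
$$
Since also $1/p<\varepsilon$, we conclude from \eqref{eq:exact} that for large $X$
\begin{equation}
\label{eq:approx}
F(n)=F^*(pn)\,D_p(\xi(pn))\quad\text{for all but}\ O(\varepsilon X/p)\ \text{of the}\ n\le2X/p.
\end{equation}

\medskip

\noindent{\it Step 2: a system of parity equations.}
We apply \eqref{eq:approx} to each $n+h_i$ with $n\le X/p$, and put $m=pn$. With suitable signs $\sigma_p=\pm1$, depending on $X$, we get
\begin{equation}
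\label{eq:dilated}
\sum_{p\in\cP}\frac{|\Gamma(X/p)|}p=\frac1X\sum_{m\le X}\ \sum_{\substack{p\in\cP\\ p\mid m}}\sigma_p\prod_{i=1}^sF^*(m+ph_i)\,D_p(\xi(m+ph_i))+O(\varepsilon A).
\end{equation}
For $a=(a_p)\in\Omega$, let
$$
\cC(a):=\{(j,p):\ 1\le j\le H',\ p\in\cP,\ j\equiv-a_p\ ({\rm mod}\ p)\}.
$$
Note that $|\cC(a)|\le\sum_{p\in\cP}(H'/p+1)\le2AH'$. For $u(1),\ldots,u(H)\in\TT^{\cQ}$, put
$$
W_{j,p}:=\prod_{i=1}^sD_p\big(u(j+ph_i)\big)
$$
and
$$
\Phi\big(a;u(1),\ldots,u(H)\big):=\frac1{H'}\max_{\varphi,\sigma}\sum_{(j,p)\in\cC(a)}\sigma_p\,\varphi(j+ph_1)\cdots\varphi(j+ph_s)\,W_{j,p}.
$$
Here the maximum is over all $\varphi:\{1,\ldots,H\}\to\{0,\pm1\}$ and all $\sigma\in\{\pm1\}^{\cP}$, so over at most $6^H$ choices. The function $\Phi$ takes values in $[0,2A]$ and is continuous almost everywhere.

In \eqref{eq:dilated} we write $m=n+j$, let $n$ run up to $X$, and average over $1\le j\le H'$. This changes the right-hand side by $o(1)$. For each $n$, the function $\varphi(j):=F^*(n+j)$ is one of the choices in the maximum. Hence Lemma \ref{lem:block}(ii) gives
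\begin{equation}
\label{eq:model}
\limsup_{X\to\infty}\sum_{p\in\cP}\frac{|\Gamma(X/p)|}p\le\EE\Phi+O(\varepsilon A).
\end{equation}

\medskip

\noindent{\it Step 3: the system has no good approximate solution.}
We show that $\EE\Phi\ll\varepsilon A$. Fix $a\in\Omega$, and let the coordinates $u_q(j)$ be independent and uniform in $\TT$. Call the variable $u_{q_1(p)}(j+ph_s)$ the {\it key} of the pair $(j,p)\in\cC(a)$. Say that $(j,p)$ is {\it shared} if there is $p'\in\cP$ with
\begin{equation}
\label{eq:shared}
q_1(p)\mid\tau(p'),\qquad j+ph_s\equiv-a_{p'}\pmod{p'}
\end{equation}
and $p'\ne p$. Given $p\ne p'$, the integer $j$ lies in one class modulo $pp'\le2H'$, so it has at most $3H'/(pp')$ values. By Lemma \ref{lem:cheb}, the number of shared pairs is at most
$$
3H'\sum_{p\in\cP}\frac1p\sum_{\substack{P_0<p'\le P\\ q_1(p)\mid\tau(p')}}\frac1{p'}\ll AH'\left(\frac{\log\log P}z+(z')^9P_0^{-1/10}\right)\ll\varepsilon AH'.
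$$
So the shared pairs contribute $O(\varepsilon A)$ to $\Phi$.

List the other pairs in order of increasing $j$, breaking ties arbitrarily. We claim that the key of a listed pair $(j,p)$ does not occur in $W_{j',p'}$ for any earlier pair $(j',p')$. Indeed, if it occurs, then $q_1(p)\mid\tau(p')$ and $j+ph_s=j'+p'h_i$ for some $i$. Thus \eqref{eq:shared} holds, which forces $p'=p$. Then $j'=j+p(h_s-h_i)\ge j$, with equality only if the two pairs coincide. This proves the claim.

The key $u$ of $(j,p)$ enters $W_{j,p}$ only through the single factor $S(u)S(u-\theta_{q_1(p)})$. By \eqref{eq:flip} and (b), the mean of this factor is at most $\varepsilon$ in absolute value. By the claim, the same is true of the mean of $W_{j,p}$ conditional on all the earlier $W_{j',p'}$.

A random variable $Y\in[-1,1]$ satisfies Hoeffding's inequality $\EE e^{\varepsilon Y}\le\exp(\varepsilon\EE Y+\varepsilon^2/2)$. We apply it conditionally to one listed pair at a time, starting from the last. For any fixed coefficients $c_{j,p}\in[-1,1]$, and with the sum taken over the listed pairs, we get
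$$
\EE\exp\Big(\varepsilon\sum c_{j,p}W_{j,p}\Big)\le\exp\Big(\frac32\varepsilon^2|\cC(a)|\Big)\le\exp(3\varepsilon^2AH').
$$
We take $c_{j,p}=\sigma_p\prod_i\varphi(j+ph_i)$ and add these bounds over the at most $6^H$ choices of $(\varphi,\sigma)$. Jensen's inequality then gives
$$
\EE\max_{\varphi,\sigma}\sum c_{j,p}W_{j,p}\le\frac{H\log6}\varepsilon+3\varepsilon AH'\ll\varepsilon AH',
$$
because $A\ge\varepsilon^{-2}$. Hence $\EE\Phi\ll\varepsilon A$.

\medskip

\noindent{\it Step 4: conclusion.}
By \eqref{eq:model}, we have $\sum_{p\in\cP}|\Gamma(X/p)|/p\ll\varepsilon A$ for all large $X$. We integrate against $dX/X$ over $[P,x]$. Since $|\Gamma|\le1$, for each $p\in\cP$ we have
$$
\int_P^x|\Gamma(X/p)|\frac{dX}X=\int_1^x|\Gamma(X)|\frac{dX}X+O(\log P).
$$
Dividing by $A\log x$, we obtain
$$
\limsup_{x\to\infty}\frac1{\log x}\int_1^x|\Gamma(X)|\frac{dX}X\ll\varepsilon.
$$
As $\varepsilon$ is arbitrary, the first assertion of the theorem follows. The sum in the second assertion equals $\Gamma(x)+\int_1^x\Gamma(X)\,dX/X$, by partial summation. For the last one, Lehmer's conjecture gives $F(n)=\pm1$ for all $n$. The indicator function of a pattern $(\eta_1,\ldots,\eta_s)$ is then $2^{-s}\prod_{i}(1+\eta_iF(n+i))$, and we expand the product.
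\qed

\subsection{Proof of Theorem \ref{thm:primes}}

Let $d$ and $\ell>\max\{691,d\}$ be primes. Let $C_d(\ell)$ be the set of elements of $G_\ell$ whose image in ${\rm PGL}_2(\FF_\ell)$ has order $d$, and put $\delta_d(\ell):=|C_d(\ell)|/|G_\ell|$. An element of $C_d(\ell)$ has eigenvalues $\alpha\ne\beta$ with $\alpha^d=\beta^d$. If it is $\rho_\ell(\Frob_r)$, then the reduction of $\tau(r^a)$ modulo $\ell$ is $(\alpha^{a+1}-\beta^{a+1})/(\alpha-\beta)$. So
\begin{equation}
\label{eq:divides}
\rho_\ell(\Frob_r)\in C_d(\ell)\ \text{ and }\ d\mid a+1\quad\Longrightarrow\quad\ell\mid\tau(r^a).
\end{equation}

We have $\delta_2(\ell)=\delta(\ell)$. For odd $d$, an element of order $d$ of ${\rm PGL}_2(\FF_\ell)$ lies in exactly one maximal torus. These tori are cyclic. There are $\ell(\ell+1)/2$ of order $\ell-1$ and $\ell(\ell-1)/2$ of order $\ell+1$. Hence
$$
\delta_d(\ell)=\frac{d-1}{2(\ell\mp1)}\quad\text{if}\quad\ell\equiv\pm1\pmod d,
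$$
and $\delta_d(\ell)=0$ otherwise. In all cases $\delta_d(\ell)\le d/\ell$. The Siegel--Walfisz theorem gives
\begin{equation}
\label{eq:SW}
\sum_{u<\ell\le v}\delta_d(\ell)=\log\left(\frac{\log v}{\log u}\right)+O(1)\qquad(691\le u<v,\ d\le\log u).
\end{equation}

Put $L:=\log\log x$. We may assume that $U$ exceeds a large absolute constant and that $4U\le L$. Let $J$ be the largest integer with $4\cdot20^JU\le L$. For $0\le j\le J$, put
$$
T_j:=20^jU,\qquad y_j:=x^{\exp(-2T_j)},\qquad z_j:=x^{\exp(-T_j)},
$$
and let $I_j$ be the set of primes in $(y_j,z_j]$. Then $y_j\ge\exp(\sqrt{\log x})$. For $j<J$ we have $T_j\le L/80$ and
\begin{equation}
\label{eq:gap}
z_{j+1}^{50T_{j+1}}\le y_j^{1/20}.
\end{equation}
For $r\in I_j$, $\ell\in I_{j+1}$ and a prime $d\le e^{3T_j}$, we write $r\to_d\ell$ if $\rho_\ell(\Frob_r)\in C_d(\ell)$. We write $r\to\ell$ if this holds for some such $d$.

\medskip

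\noindent{\it Step 1: good primes.}
Call every prime of $I_J$ {\it good}. For $j<J$, call $r\in I_j$ {\it good} if for every prime $d\le e^{3T_j}$ there are at least $T_{j+1}/4$ good primes $\ell\in I_{j+1}$ with $r\to_d\ell$. We show by descending induction that
\begin{equation}
\label{eq:bad}
\sum_{r\in I_j\ \text{not good}}\frac1r\le e^{-3T_j}.
\end{equation}
This is clear for $j=J$. Let $j<J$ and fix a prime $d\le e^{3T_j}$, so that $d\le\log y_{j+1}$. We apply Lemma \ref{lem:sieve}(ii) to the primes $r\in I_j$ with weights $1/r$, and to the events $r\to_d\ell$ for the good $\ell\in I_{j+1}$. By \eqref{eq:SW} and the induction hypothesis,
$$
\mu=T_{j+1}+O(1+de^{-3T_{j+1}})=T_{j+1}+O(1),
$$
so we can take $h\le5T_{j+1}$. Lemma \ref{lem:cheb} gives $V=T_j$ and $R_m\ll m^9y_j^{-1/10}$. By \eqref{eq:gap}, the remainders add up to $O(y_j^{-1/20})=O(e^{-T_{j+1}})$. Thus the number $Z_d(r)$ of good $\ell$ with $r\to_d\ell$ satisfies
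$$
\sum_{r\in I_j}\frac{2^{-Z_d(r)}}r\ll T_je^{-10T_j}.
$$
The primes $r$ with $Z_d(r)<T_{j+1}/4=5T_j$ therefore have weight $O(T_j2^{5T_j}e^{-10T_j})=O(e^{-6.5T_j})$. Summing over $d$ gives \eqref{eq:bad}.

Next we apply Lemma \ref{lem:sieve}(ii) to the integers $n\le x$, and to the events $p\mid n$ for the good $p\in I_0$. Here $V=x$, $|R_m|\le1$ and $\mu=U+O(1)$. We can take $h\le5U$, so that $z_0^h\le\sqrt x$. The number of $n\le x$ with fewer than $U/4$ good prime factors in $I_0$ is therefore
\begin{equation}
\label{eq:exc1}
\ll2^{U/4}\big(xe^{-U/2}+\sqrt x\big)\ll xe^{-U/4}.
\end{equation}

\medskip

\noindent{\it Step 2: chains rarely merge.}
Let $\cR_0(n)$ be the set of prime factors of $n$ in $I_0$. Let $\cR_{j+1}(n)$ be the set of $\ell\in I_{j+1}$ such that $r\to\ell$ for some $r\in\cR_j(n)$.

The union of the sets $C_d(\ell)$ over $d\le e^{3T_j}$ has density at most $e^{6T_j}/\ell$ in $G_\ell$. So, by Lemma \ref{lem:cheb}, by \eqref{eq:gap} and by the bound $T_j\le L/80$, for distinct $\ell,\ell'\in I_{j+1}$ we have
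\begin{equation}
\label{eq:parents}
\sum_{r\to\ell}\frac1r\le\frac{\log x}\ell,\qquad\sum_{r\to\ell,\ r\to\ell'}\frac1r\le\frac{\log x}{\ell\ell'}.
\end{equation}
Put $M_j:=(2\log^2x)^j$. We claim that for distinct $r,r'\in I_j$,
$$
\#\{n\le x:\ r\in\cR_j(n)\}\le\frac{M_jx}r,\qquad\#\{n\le x:\ r,r'\in\cR_j(n)\}\le\frac{M_jx}{rr'}.
$$
This is clear for $j=0$. It passes from $j$ to $j+1$ by \eqref{eq:parents}, since two primes of $\cR_{j+1}(n)$ come either from one prime of $\cR_j(n)$ or from two distinct ones.

Say that $n$ has a {\it merger} if, for some $j<J$, there are distinct $r,r'\in\cR_j(n)$ and a prime $\ell$ with $r\to\ell$ and $r'\to\ell$. Since $J\le\log L$, the number of such $n\le x$ is at most
\begin{equation}
\label{eq:exc2}
\sum_{j<J}M_jx\sum_{\ell>y_{j+1}}\frac{\log^2x}{\ell^2}\ll JM_Jxe^{-\sqrt{\log x}}\ll\frac x{\log x}\le xe^{-U/4}.
\end{equation}

\medskip

\noindent{\it Step 3: conclusion.}
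Let $n\le x$ be counted neither in \eqref{eq:exc1} nor in \eqref{eq:exc2}, and let $k\le J$. We may assume that $\tau^{(k)}(n)\ne0$, and then the earlier iterates are nonzero too. For $j\le k$, let $N_j$ be the number of good primes in $\cR_j(n)$ which divide $\tau^{(j)}(n)$. We have $N_0\ge U/4$.

Let $j<k$, let $r$ be counted by $N_j$, and let $r^a\,\|\,\tau^{(j)}(n)$. Since $|\tau^{(j)}(n)|\le x^{7^j}$ and $r>y_j$, we have
$$
2\le a+1\le7^je^{2T_j}+1\le e^{3T_j}.
$$
Choose a prime $d\mid a+1$. As $r$ is good, there are at least $T_{j+1}/4$ good primes $\ell$ with $r\to_d\ell$. They lie in $\cR_{j+1}(n)$. By \eqref{eq:divides} they divide $\tau(r^a)$, and hence $\tau^{(j+1)}(n)$. Distinct $r$ give disjoint sets of $\ell$, because $n$ has no merger.

So $N_{j+1}\ge N_jT_{j+1}/4$, and therefore $N_k\ge(U/4)^{k+1}$. All the primes counted by $N_k$ exceed $y_k$, and the theorem is proved.
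\qed

\subsection{Comments}

The heuristic at the end of \cite{LMS} gives $\tau^{(2)}(n)$ an independent chance of vanishing for each small prime factor of $\tau(n)$. By \eqref{eq:zero} there is only one chance for each prime of $\cL$, which explains the different answer in Proposition \ref{prop:zeros}.

Lemma \ref{lem:cheb} says nothing about the prime factors $q$ of $\tau(p)$ which exceed a small power of $p$, and so nothing about the numbers $\tau(q)$ for these $q$. Their signs do affect the sign of $\tau^{(2)}(n)$. The proof of Theorem \ref{thm:signs} avoids them by taking a maximum over all functions $\varphi$. For the third iterate, the small prime factors of these numbers $\tau(q)$ would enter the signs $W_{j,p}$ themselves, and we do not know how to treat this. For the same reason, we have no upper bound to match Theorem \ref{thm:primes} when $k\ge2$.

\end{document}
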